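\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Blowup for the 2D compressible MHD equations]{Finite time blowup for the two dimensional compressible MHD equations without symmetry, and from a single vacuum point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Xin and Yan proved that radially symmetric strong solutions of the 2D viscous compressible MHD equations without magnetic diffusion blow up in finite time if the initial density vanishes on a central disc carrying nonzero magnetic flux. We remove the symmetry assumption. On any smooth bounded domain, a strong solution blows up if its initial vacuum contains a magnetic island, of any shape and position, and the life span is bounded explicitly.

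In the radial class we also remove the vacuum disc. If the data are smooth and the current at the center is nonzero, the solution blows up as soon as the initial density vanishes at the center, even if it is positive everywhere else. Both results hold for data of any size and for all $\gamma>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. We study the equations of a viscous, perfectly conducting, compressible fluid in $\Omega$,
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\mu\Delta u+(\mu+\lambda)\nabla\dv u+(\nabla\times B)\times B,\\
&B_t-\nabla\times(u\times B)=0,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the density, and the velocity $u$ and the magnetic field $B$ take values in $\R^2$. The pressure and the constant viscosities satisfy
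\[
p=a\rho^\gamma,\quad a>0,\quad\gamma>1,\qquad \mu>0,\quad\mu+\lambda\ge0,
\]
and we put $\nu=2\mu+\lambda$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0),\qquad u|_{\p\Omega}=0.
\end{equation}

Local solutions with vacuum and without resistivity were constructed in three dimensions by Fan--Yu \cite{FY} and Zhu \cite{Zhu}, and for \eqref{mhd}--\eqref{ibc} by Huang--Xin--Yan \cite{HXY}. Concerning breakdown, Xin \cite{Xin} and Xin--Yan \cite{XY} showed that smooth viscous flows without heat conduction cannot be global when mass is surrounded by vacuum; see Rozanova \cite{Ro} for MHD. Imploding solutions of the 3D Navier--Stokes equations with positive density were constructed by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS}, and without symmetry in \cite{CGSS}.

Our starting point is the mechanism discovered in \cite{HXY}. For radial data on a disc with $\rho_0=0$ on $[0,r_0]$ and $\int_0^{r_0}B_0\,dr\ne0$, only the viscous stress opposes the Lorentz force in the vacuum. This keeps the dissipation above a positive constant, which the energy allows only for a finite time. Gu--Huang \cite{GH} extended the result to entropy transport, to cylindrically symmetric flows with swirl, and to a radial free boundary problem. In these works, the closest to ours that we know, the solution depends only on $(r,t)$ and the vacuum contains a disc around the center.

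We remove each of these two restrictions. Theorem \ref{main} gives blowup with no symmetry whenever the flux function of $B_0$ violates the maximum principle on a simply connected part of the vacuum. Theorem \ref{point} shows that in the radial class one vacuum point is enough, as in the example $\rho_0=|x|^2$, $B_0=x^\perp$. The ideas are as follows.

Without symmetry, the flow may deform the vacuum region $D_t$ arbitrarily, and no explicit multiplier is available. We write $B=\nabla^\perp A$ and $z=x_1+ix_2$, and regard the Maxwell stress as the Hopf differential $4A_z^2$. The force balance in $D_t$ says that $4A_z^2$ differs from a holomorphic function $h$ by an $L^2$ error controlled by the dissipation. The key element is the inequality
\begin{equation}\label{intro}
\max_{\overline{D}}A-\max_{\p D}A\le5\,|D|^{1/4}\,\|4A_z^2-h\|_{L^2(D)}^{1/2},
\end{equation}
valid on every bounded simply connected domain $D$. Its constant does not depend on the shape of $D$, and its left side is conserved by the flow. We prove it by combining the length--area method for the trajectories of $h\,dz^2$ (see Strebel \cite{St}, and \cite{CIKO} for such trajectories in the study of Hopf differentials) with an iteration of De Giorgi type.

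At a single vacuum point, pressure and inertia are present at all scales. If $\rho_0$ is flat enough, we recover a lower bound for the dissipation at a scale that depends on time. Otherwise we argue differently. Each dyadic shell of magnetic flux compresses the shells inside it, which increases their magnetic tension, and this cascade reaches the center in bounded time as long as the inertia is small. We then show that a global solution would eventually have small inertia on an interval longer than that. This part uses the fractional moments of \cite{HXY}, test functions built from the solution as in Lions \cite{Li}, and the effective flux along particle paths, which goes back to Vaigant--Kazhikhov \cite{VK}; its radial form appears in Huang--Su--Yan--Yu \cite{HSYY}.

\section{Local existence}

We call $(\rho_0,u_0,B_0)$ \emph{admissible} if, for some $q>2$ and $g_0\in L^2$,
\begin{gather*}
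0\le\rho_0\in W^{1,q},\qquad B_0\in W^{1,q},\quad\dv B_0=0,\qquad u_0\in H^2\cap H^1_0,\\
\nabla p(\rho_0)-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0-(\nabla\times B_0)\times B_0=\sqrt{\rho_0}\,g_0 .
\end{gather*}
This does not restrict $(\rho_0,B_0)$ further, since the last equation can be solved for $u_0$. The following result is \cite[Theorem 2.1]{HXY}; see \cite[Theorem 2.1]{GH} for our normalization of the viscosities.

\begin{theorem}\label{local}{\bf (Local existence of strong solutions)}
For admissible data there are $T>0$ and a unique solution of \eqref{mhd}--\eqref{ibc} with
\begin{equation}\label{class}
\left\{\begin{aligned}
&(\rho,B)\in C([0,T];W^{1,q}),\qquad (\rho_t,B_t)\in C([0,T];L^q),\\
&u\in C([0,T];H^2)\cap L^2(0,T;W^{2,q}),\\
&u_t\in L^2(0,T;H^1),\qquad\sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{aligned}\right.
\end{equation}
\end{theorem}

The \emph{life span} $T^*$ is the supremum of such $T$, and blowup means $T^*<\infty$. For $t<T^*$ the energy identity reads
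\begin{equation}\label{energy}
E(t)+\int_0^t\D\,d\tau=E_0:=E(0),
\end{equation}
where
\[
E=\int_\Omega\Big(\frac{\rho|u|^2}2+\frac p{\gamma-1}+\frac{|B|^2}2\Big)dx,\qquad
\D=\int_\Omega\big(\nu(\dv u)^2+\mu(\curl u)^2\big)dx .
\]
Since $u\in L^2(0,T;C^1(\overline\Omega))$, its flow $X_t$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. With $J=\det\nabla X_t$,
\begin{equation}\label{cauchy}
J\,\rho(X_t,t)=\rho_0,\qquad J\,B(X_t,t)=(\nabla X_t)B_0 .
\end{equation}

\section{Finite time blow-up}

We write $\nabla^\perp=(-\p_2,\p_1)$. On a simply connected subdomain of $\Omega$, the field $B_0$ is $\nabla^\perp$ of a flux function.

\begin{theorem}\label{main}{\bf (Blowup without symmetry)}
Let the data be admissible. Suppose that there are a simply connected domain $D\subset\Omega$ and $A_0\in C^1(D)\cap C(\overline D)$ such that $\rho_0=0$ and $B_0=\pm\nabla^\perp A_0$ in $D$, and
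\begin{equation}\label{island}
\Phi:=\max_{\overline D}A_0-\max_{\p D}A_0>0 .
\end{equation}
Then the strong solution blows up in finite time, and
\begin{equation}\label{span}
T^*\le\min\left\{\frac{2500\,\nu|\Omega|E_0}{\Phi^4},\ \frac{50\,\nu|D|}{\Phi^2}\Big(\exp\frac{50E_0}{\Phi^2}-1\Big)\right\}.
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis holds if a closed field line bounds a Jordan domain of vacuum, or if the flux function has a strict local extremum in the interior of the vacuum. It is stable under uniformly small divergence free perturbations of $B_0$. In the setting of \cite{HXY} one has $\Phi\ge|\int_0^{r_0}B_0\,dr|$, so the first bound in \eqref{span} recovers the radial one up to a constant. The second bound does not involve $|\Omega|$. The proof applies unchanged to the planar model of \cite{GH}, if the initial density and pressure vanish in $D$.
\end{remark}

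\begin{remark}\label{sharp}
Stationary solutions with $u=0$ show what cannot be dropped.

(i) A nonzero field in the vacuum is not enough: take $\rho=0$ and $B$ constant.

(ii) Closed field lines in the vacuum are not enough if they surround mass. Take a smooth radially nonincreasing $\rho$ with compact support, $\rho(0)>0$ and $\rho''(0)<0$. Let $B$ be azimuthal with $|B|^2=-2r^{-2}\int_0^rs^2p'(s)\,ds$. This is the classical smooth Z-pinch, and its vacuum is filled with circular field lines.

(iii) The field must be planar: take $\rho=0$ and the force free field $J_1(r)e_\theta+J_0(r)e_3$, where $J_0,J_1$ are Bessel functions.
\end{remark}

For the second result let $\Omega=\{|x|<R_0\}$, $r=|x|$, and consider \emph{radial} data
\[
\rho_0(r),\qquad \frac xr\,u_0(r),\qquad\frac{x^\perp}r\,B_0(r).
\]
By uniqueness the solution keeps this form \cite[Theorem 3.1]{HXY}. We write $f\asymp g$ if $f/g$ lies between two positive constants.

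\begin{theorem}\label{point}{\bf (Blowup from a vacuum point)}
Let the data be admissible and radial. Suppose that, for some $r_0\in(0,R_0)$, one of the following holds on $(0,r_0]$:
\begin{itemize}
\item[(a)] $B_0\not\equiv0$ and $\displaystyle\int_0^r\rho_0\,s\,ds\le C_0\Big(\int_0^r|B_0|\,ds\Big)^{4-2/\gamma}$ for a constant $C_0>0$;
\item[(b)] $\rho_0\asymp r^k$ and $|B_0|\asymp r^j$, where $k\ge2j>0$.
\end{itemize}
Then $T^*<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Let the data be admissible and radial. Suppose that near the origin the density is $C^6$ and the magnetic field is $C^1$, with nonzero curl at the origin. If $\rho_0(0)=0$, then $T^*<\infty$.
\end{corollary}

\begin{proof}
Near $0$ we have $|B_0|\asymp r$ and $\rho_0=c_2r^2+c_4r^4+O(r^6)$. If $(c_2,c_4)\neq(0,0)$, then (b) holds. Otherwise $\int_0^r\rho_0s\,ds\le Cr^8$, and (a) holds.
\end{proof}

\begin{remark}
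By Remark \ref{sharp}(ii), the condition $\rho_0(0)=0$ cannot be removed from Corollary \ref{cor}. We do not decide the case $k<2j$, and we do not know whether a single vacuum point suffices without symmetry.
\end{remark}

Theorem \ref{point} is proved in Sections \ref{s:flat} and \ref{s:finite}. Theorem \ref{main} rests on the following form of \eqref{intro}, proved in Section \ref{s:max}. As usual $\p_z=\frac12(\p_1-i\p_2)$.

\begin{lemma}\label{maxp}
Let $D\subset\C$ be a bounded simply connected domain. Let $A\in C^1(D)$ be real valued, with $\{A\ge s\}$ compact in $D$ for each $s>0$. Then for every holomorphic function $h$ on $D$,
\[
\sup_DA\le5\,|D|^{1/4}\,\|4A_z^2-h\|_{L^2(D)}^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in three steps, normalizing $\max_{\p D}A_0=0$.

{\it Step 1.} Transport of the island. Put $D_t=X_t(D)$ and $A=A_0\circ X_t^{-1}$. Then $D_t$ is simply connected, and \eqref{cauchy} gives $\rho=0$ and $B=\pm\nabla^\perp A$ in $D_t$. Moreover $\sup A=\Phi$, and $\{A\ge s\}$ is compact in $D_t$ for $s>0$.

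{\it Step 2.} Force balance. For a.e.\ $t$, the momentum equation in $D_t$ is
\[
\nu\nabla\dv u+\mu\nabla^\perp\curl u=\Delta A\,\nabla A .
\]
Identify vectors with complex numbers and put $G=\nu\dv u+i\mu\curl u$. The left side is $2G_{\bar z}$, and the right side is $\p_z(4A_{\bar z}^2)$. Taking conjugates,
\[
\p_{\bar z}(4A_z^2)=2\,\p_z\overline G\qquad\text{in }D_t .
\]
Define $e\in L^2(\C)$ by $\p_{\bar z}e=2\p_z(\overline G\,1_{D_t})$. The multiplier of $\p_{\bar z}^{-1}\p_z$ has modulus one, and $\mu\le\nu$. Hence $\|e\|_{L^2}=2\|G\|_{L^2(D_t)}\le2(\nu\D)^{1/2}$. By Weyl's lemma, $h=4A_z^2-e$ is holomorphic in $D_t$. With $V(t)=|D_t|$, Lemma \ref{maxp} gives
\begin{equation}\label{lower}
\Phi^2\le50\,(\nu V\D)^{1/2}\qquad\text{for a.e. }t<T^* .
\end{equation}

{\it Step 3.} The life span. Squaring \eqref{lower} and using $V\le|\Omega|$ and \eqref{energy} gives the first bound. Next, again by \eqref{lower},
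\[
V'=\int_{D_t}\dv u\,dx\le(V\D/\nu)^{1/2}\le50\,\Phi^{-2}V\D .
\]
Thus $V\le|D|\exp(50\Phi^{-2}\int_0^t\D)$, and
\[
\Phi^4\le2500\,\nu|D|\,\D\exp\Big(50\Phi^{-2}\int_0^t\D\Big).
\]
Integration in time and \eqref{energy} give the second bound.
\end{proof}

\section{A quantitative maximum principle}\label{s:max}

Let $h\not\equiv0$ be holomorphic on the simply connected domain $D$. Away from the zeros of $h$, the function $\zeta=\xi+i\eta=\int\sqrt h\,dz$ is a local coordinate, unique up to $\zeta\mapsto\pm\zeta+c$. A \emph{horizontal} (\emph{vertical}) \emph{trajectory} is a maximal curve in $D\setminus\{h=0\}$ on which $\eta$ (respectively $\xi$) is locally constant. In this coordinate, length is $d\ell=|h|^{1/2}|dz|$ and area is $|h|\,dx$. The next lemma is classical \cite{St}; we recall its proof.

\begin{lemma}\label{traj}
{\rm(i)} No trajectory is closed. A horizontal and a vertical trajectory meet at most once.

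{\rm(ii)} All but countably many trajectories eventually leave every compact subset of $D$, in both directions.
\end{lemma}

\begin{proof}
If (i) fails, there is a Jordan curve which is a trajectory, or consists of two arcs of trajectories meeting at right angles. Orient it positively. Along its smooth parts the tangent turns by at least $\pi$ in total, while $\arg(h\,dz^2)$ is constant on each part. So $\arg h$ decreases by at least $2\pi$ around the curve. Since the interior of the curve lies in $D$, this contradicts the argument principle.

Suppose that a half-trajectory accumulates at a point $z_0\in D$ with $h(z_0)\ne0$. Then it crosses a coordinate square around $z_0$ infinitely often, and meets the transverse trajectory through $z_0$ more than once, contrary to (i). As the zeros are isolated, a half-trajectory therefore either leaves every compact set or converges to a zero. Near a zero of order $n$ there is a coordinate $w$ with $h\,dz^2=w^n\,dw^2$, so only finitely many half-trajectories converge to it. This proves (ii).
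\end{proof}

Let $\Gamma$ be a horizontal trajectory, and let $V_z$ be the vertical trajectory through $z\in\Gamma$. By (i), arc length along $\Gamma$ and along the $V_z$ gives injective, area preserving coordinates on the open set $\bigcup_zV_z$. Hence, for Borel $f\ge0$,
\begin{equation}\label{fub1}
\int_\Gamma\int_{V_z}f\,d\ell\,d\ell(z)\le\int_Df|h|\,dx .
\end{equation}
Exchange the two directions. Countably many of the resulting open sets cover $D\setminus\{h=0\}$, and each is a union of horizontal trajectories. Make them disjoint by removing the earlier ones from each, and apply Fubini's theorem on each piece. For Borel $f_1,f_2\ge0$ we obtain
\begin{equation}\label{fub2}
\int_Df_1|h|\,dx\le\int_Df_2|h|\,dx,
\end{equation}
provided that $\int_\Gamma f_1\,d\ell\le\int_\Gamma f_2\,d\ell$ for all but countably many horizontal $\Gamma$.

\begin{proof}[Proof of Lemma \ref{maxp}]
Put $e=4A_z^2-h$, and note that $|4A_z^2|=|\nabla A|^2$.

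{\it Step 1.} We claim that for $s,\kappa>0$,
\begin{equation}\label{cacc}
\int_{\{A>s\}}|e|\,dx\le\kappa^2\quad\Longrightarrow\quad\int_{\{A>s+\kappa\}}|\nabla A|^2dx\le\frac32\kappa^2 .
\end{equation}
This is clear if $h\equiv0$. Otherwise $w=A_\xi-iA_\eta$ satisfies $w^2=4A_z^2/h=1+e/h$. Put $f=|e/h|$. The identity
\[
|w^2-1|^2=(|w|^2-1)^2+4(\operatorname{Im}w)^2
\]
and the bound $|w|^2\le1+f$ give
\begin{equation}\label{dir}
|A_\eta|\le f/2,\qquad|A_\xi|\le1+f/2 .
\end{equation}

Let $U_i=\{A>s+i\kappa/2\}$ for $i=0,1,2$, and let $\Gamma$ be a horizontal trajectory. For all but countably many $z\in\Gamma\cap U_1$, the curve $V_z$ leaves $U_0$ in both directions. The variation of $A$ on $V_z\cap U_0$ is then at least $\kappa$, so $\int_{V_z\cap U_0}f\,d\ell\ge2\kappa$ by \eqref{dir}. Applying \eqref{fub1} to $f1_{U_0}$ yields
\[
\ell(\Gamma\cap U_1)\le\kappa/2 .
\]
Now suppose that $\Gamma$ meets $U_2$ and is not exceptional in Lemma \ref{traj}(ii). The variation of $A$ on $\Gamma\cap U_1$ is at least $\kappa$, so \eqref{dir} gives $\kappa\le\kappa/2+\frac12\int_{\Gamma\cap U_1}f\,d\ell$. Therefore
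\[
\ell(\Gamma\cap U_2)\le\frac12\int_{\Gamma\cap U_1}f\,d\ell .
\]
This also holds if $\Gamma$ misses $U_2$. By \eqref{fub2}, $\int_{U_2}|h|\,dx\le\kappa^2/2$. Since $|\nabla A|^2\le|h|+|e|$, we obtain \eqref{cacc}.

{\it Step 2.} Fix $s_0>0$ and $\Lambda>\|e\|_{L^2(D)}$, and set
\[
\kappa_n=\Lambda^{1/2}(8^{-n}|D|)^{1/4},\qquad s_{n+1}=s_n+2\kappa_n,\qquad v_n=|\{A>s_n\}| .
\]
We show by induction that $v_n\le8^{-n}|D|$. If this holds for $n$, then $\int_{\{A>s_n\}}|e|\le\kappa_n^2$. The function $\phi=(A-s_n-\kappa_n)_+$ has compact support, so the sharp Sobolev inequality and \eqref{cacc} give
\[
\kappa_n^2v_{n+1}\le\|\phi\|_{L^2}^2\le\frac1{4\pi}\|\nabla\phi\|_{L^1}^2\le\frac3{8\pi}\kappa_n^2v_n\le\frac18\kappa_n^2v_n .
\]
This completes the induction. Hence
\[
\sup A\le s_0+\frac{2\kappa_0}{1-8^{-1/4}}\le s_0+5\Lambda^{1/2}|D|^{1/4}.
\]
Let $s_0\to0$ and $\Lambda\to\|e\|_{L^2(D)}$.
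\end{proof}

\section{Flat vacuum points}\label{s:flat}

In this section and the next, the solution is radial and we assume for contradiction that $T^*=\infty$. The letters $\rho,u,B$ denote scalar functions of $(r,t)$, and integrals without limits are over $(0,R_0)$. A dot or $D_t$ denotes $\p_t+u\p_r$, and $\dv\varphi=\varphi_r+\varphi/r$. The constants $c,C$ may depend on the data and the parameters, but not on time.

With $P=p+B^2/2$ and $F=\nu\dv u-P$, the system reads
\begin{equation}\label{rad}
\dot\rho=-\rho\dv u,\qquad\dot B=-Bu_r,\qquad\rho\dot u=F_r-B^2/r .
\end{equation}
The quantities $\rho J$, $BJ/r$ and
\[
m=\int_0^r\rho s\,ds,\qquad\psi=\int_0^r|B|\,ds
\]
are constant along particle paths. Put $\bar\psi=\psi(r_0,0)>0$ and
\[
g(t)^2=\int(\dv u)^2r\,dr=\int\Big(u_r^2+\frac{u^2}{r^2}\Big)r\,dr\ge\|u\|_{L^\infty}^2 .
\]
By \eqref{energy}, $\int_0^\infty g^2dt<\infty$. Multiplying the momentum equation by $\varphi r$ gives
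\begin{equation}\label{test}
\begin{aligned}
\frac d{dt}\int\rho u\varphi\,r\,dr-\int\rho u\dot\varphi\,r\,dr
={}&R_0(F\varphi)(R_0)+\int(p-\nu\dv u)\dv\varphi\;r\,dr\\
&+\int B^2\Big(\frac12\dv\varphi-\frac\varphi r\Big)r\,dr .
\end{aligned}
\end{equation}
All our test functions are $O(r^\alpha)$ at the origin for some $\alpha>0$. For them \eqref{test} is justified by integrating over $(\eps,R_0)$ and letting $\eps\to0$, since $\rho$ and $B$ are bounded and $u_r,u/r\in L^2_tL^\infty_r$ on bounded time intervals.

\begin{proof}[Proof of Theorem \ref{point}(a)]
Let $N=4-2/\gamma>2$. We choose small constants $\eta$, $\delta$, $\eps$ in this order, with $\eta<1/16$, $\delta\sqrt{R_0}<\bar\psi$ and $\eps\le\eta/2$.

{\it Step 1.} Choice of a scale. Given $t_*\ge0$, let $\ell=\ell(t_*)$ be the smallest $r>0$ with $\psi(r,t_*)=\delta\sqrt r$. It exists, and $\ell\ge\delta^2\|B(t_*)\|_{L^\infty}^{-2}$. We claim that
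\begin{equation}\label{claim}
\int_{t_*}^{t_*+\ell}g^2dt>\eps^2\ell .
\end{equation}
This proves the theorem. Indeed, $\ell$ is bounded below on bounded time intervals, so consecutive intervals of this form cover $[0,\infty)$, and $\int_0^\infty g^2dt=\infty$.

Suppose that \eqref{claim} fails. During $I=[t_*,t_*+\ell]$ each particle then moves by at most $\eps\ell$. Let $R(t)$ be the particle path with $R(t_*)=\ell$, and put $\phi=\delta\sqrt\ell$. For $t\in I$ we have $\ell/2\le R\le2\ell$ and
\begin{equation}\label{frozen}
\psi(R)=\phi,\qquad m(R)\le C_0\phi^N,\qquad\psi(r)\le\delta\sqrt{2r}\quad\text{for }\eta R\le r\le R .
\end{equation}
The last bound follows from the minimality of $\ell$ and from $\eps\ell\le\eta R$.

{\it Step 2.} The test function. Take a smooth $\Gamma_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\begin{gather*}
K=\frac{192\,C_0\phi^N}{(\eta\ell)^2},\qquad M=\frac{96\,\delta}{\sqrt{\eta\ell}},\qquad\Gamma=\Gamma_0\Big(\frac\rho K\Big)\Gamma_0\Big(\frac{|B|}M\Big),\\
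x=\frac rR,\qquad\chi=x^{-1/2}1_{\{x\ge\eta\}},\qquad\Theta=\frac1{r^2}\int_0^r\chi\Gamma s\,ds,\qquad\varphi=r(1-x)_+\Theta .
\end{gather*}
Then $\varphi$ is supported in $\eta\le x\le1$, where
\[
\dv\varphi=(1-x)\chi\Gamma-x\Theta,\qquad\frac\varphi r-\frac12\dv\varphi=(1-x)\Big(\Theta-\frac12\chi\Gamma\Big)+\frac x2\Theta .
\]
By \eqref{frozen} and Chebyshev's inequality, the set $\{\Gamma\ne1\}\cap[\eta R,r]$ has length at most
\[
\frac{\delta\sqrt{2r}}M+\frac{m(R)}{\eta RK}\le\frac r{24}.
\]
For $4\eta\le x\le1$ it follows that $\Theta\ge(\frac23\cdot\frac78-\frac1{24})x^{-1/2}=\frac{13}{24}x^{-1/2}$, and hence $\varphi/r-\frac12\dv\varphi\ge\frac1{24}x^{-1/2}$. For $x<4\eta$ the last expression is at least $-\frac12\chi\Gamma$, and $\Gamma B^2\le2M|B|$. Also $\psi(4\eta R)\le4\sqrt\eta\,\phi$. The Cauchy--Schwarz inequality on $(4\eta R,R)$ now gives
\begin{equation}\label{mag}
\int B^2\Big(\frac\varphi r-\frac12\dv\varphi\Big)r\,dr\ge\frac{(1-4\sqrt\eta)^2}{48}\phi^2-8MR\eta\,\phi\ge\frac{\phi^2}{50},
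\end{equation}
if $\eta$ is a small absolute constant. Here we used $MR\eta\le192\sqrt\eta\,\phi$.

Next, $\dv\varphi\le\chi\Gamma$, and $\rho\le2K$ where $\Gamma\ne0$. Since $\ell=\phi^2/\delta^2$ and $N\gamma=4\gamma-2$,
\begin{equation}\label{pres}
\int p\dv\varphi\;r\,dr\le CK^\gamma\ell^2=C\phi^{N\gamma}\ell^{2-2\gamma}=C\delta^{4\gamma-4}\phi^2\le\frac{\phi^2}{100},
\end{equation}
provided that $\delta$ is small.

{\it Step 3.} Viscosity and inertia. Clearly $|\varphi|\le C\ell$ and $\|\dv\varphi\|_{L^2(r\,dr)}\le C\ell$. By \eqref{rad}, $|\dot\Gamma|\le C(|\dv u|+|u_r|)$. Moreover $|\dot x|\le Cg/\ell$ for $x\le1$, and $\chi$ has bounded variation in $x$. Therefore $|D_t(r^2\Theta)|\le C\ell g$ for $r\le R$, and $|\dot\varphi|\le Cg$.

Multiply \eqref{test} by $\sin(\pi(t-t_*)/\ell)$ and integrate over $I$. Using \eqref{mag} and \eqref{pres}, we find
\[
\phi^2\ell\le C\int_I\big(\ell g+m(R)g+m(R)g^2\big)dt\le C\eps(\ell+\phi^N)\ell\le C\eps\,(\delta^{-2}+1)\,\phi^2\ell .
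\]
This is false for small $\eps$, which proves \eqref{claim}.
\end{proof}

\section{Vacuum points of finite order}\label{s:finite}

We now assume (b) and put $N=(k+2)/(j+1)\ge2$. On the \emph{core} $\{0<\psi\le\bar\psi\}$ we use $\psi$ as a particle label. There
\begin{equation}\label{order}
\frac{dm}{d\psi}\asymp\psi^{N-1},\qquad m\asymp\psi^N .
\end{equation}
If $N\ge4-2/\gamma$, then (a) holds. So we assume $2\le N<4-2/\gamma$.

Taking $\varphi=r$ in \eqref{test} gives $F(R_0,t)=f_1'(t)-f_0(t)$, where
\[
f_0=R_0^{-2}\int(\rho u^2+2p)r\,dr\in[0,C],\qquad f_1=R_0^{-2}\int\rho ur^2dr,\quad|f_1|\le C .
\]
Define
\[
\A f=\frac2{r^2}\int_0^rfs\,ds,\qquad b=\frac{\psi^2}{r^2},\qquad Q_B=\int_r^{R_0}\frac{B^2}s\,ds,\qquad Q=Q_B+f_0 .
\]
The function $Q$ is nonincreasing in $r$. Since $|B|\le C(t)r^{1-2/q}$, it is bounded on bounded time intervals. The Cauchy--Schwarz inequality gives, on the core,
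\begin{equation}\label{shell}
Q(\psi/2)-Q(\psi)\ge b(\psi)/2 .
\end{equation}
We have $\psi^N\le Cm$ on the whole disc, and $m\le Cr^2(\A p)^{1/\gamma}$ by Jensen's inequality. Hence
\begin{equation}\label{bp}
b\le C(\A p)^\vartheta r^{-\sigma(1-\vartheta)},\qquad\vartheta=\frac2{N\gamma}<1,\quad\sigma=\frac{2\gamma(N-2)}{N\gamma-2}\in[0,1).
\end{equation}
Since $r^2\A p\le C$ by \eqref{energy}, we also get, with $L=N\gamma/(\gamma-1)$,
\begin{equation}\label{crude}
r^2\ge c\,\psi^L,\qquad\A p\le C\psi^{-L}.
\end{equation}
Finally, fix $\beta$ with $2/(\gamma+1)<\beta<1$, and set
\[
\|f\|^2=\int f^2r^{1-\beta}dr,\qquad Y(t)=\int(\rho u^2+p+B^2)r^{1-\beta}dr .
\]
By Fubini's theorem and Jensen's inequality, for $f\ge0$,
\begin{equation}\label{hardy}
\int(\A f)\,r^{1-\beta}dr\le C\int f\,r^{1-\beta}dr,\qquad\|\A f\|\le C\|f\| .
\end{equation}

To measure the inertia, put
\[
w(s)=\sup_{s\le r\le R_0}\frac{|u(r)|}r,\qquad\K(t)=\int\rho w^2s\,ds .
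\]
We call an interval $[t_*,t_1]$ \emph{slow} if
\begin{equation}\label{slow}
\int\rho|u|\,dr+\int_{t_*}^t\K\,d\tau\le\frac\nu4\qquad\text{for all }t\in[t_*,t_1].
\end{equation}
We will show that slow intervals have bounded length, and that a global solution would have a longer one.

\begin{lemma}\label{rep}
On a slow interval there are functions $\hat J,\hat r>0$ such that $\hat J/J$ and $\hat r^2/r^2$ lie in $[1/3,3]$, and along particle paths with $r>0$,
\begin{equation}\label{ode}
\nu D_t\log\hat J=P-Q,\qquad\nu D_t\log\hat r^2=\A p-Q .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the momentum equation over $(r,R_0)$ gives
\[
D_t\int_r^{R_0}\rho u\,ds+\int_r^{R_0}\frac{\rho u^2}s\,ds=F(R_0)-F-Q_B .
\]
Since $\nu D_t\log J=F+P$, the first identity holds with
\[
\nu\log\frac{\hat J}J=\int_r^{R_0}\rho u\,ds-f_1+\int_{t_*}^t\int_{r(\tau)}^{R_0}\frac{\rho u^2}s\,ds\,d\tau .
\]
Next, for a particle path $r=r(t)$, take $\varphi(s)=\min\{s/r^2,1/s\}$ in \eqref{test}. Then $\dv\varphi=2r^{-2}1_{\{s<r\}}$, and the right side equals $F(R_0)+\A p-\nu D_t\log r^2-Q_B$. So the second identity holds with
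\[
\nu\log\frac{\hat r^2}{r^2}=\int\rho u\varphi\,s\,ds-f_1-\int_{t_*}^t\int\rho u\dot\varphi\,s\,ds\,d\tau .
\]
We have $s\varphi\le1$, $|u\dot\varphi|\le3w^2$ and $|f_1|\le\int\rho|u|\,dr$. By \eqref{slow}, both logarithms are at most $3/4$ in absolute value.
\end{proof}

\begin{lemma}\label{cascade}
There is $T_0<\infty$ such that every slow interval has length less than $T_0$.
\end{lemma}

\begin{proof}
Let $\psi_n=2^{-n}\bar\psi$, and let $r_n(t)$ be the radius of the particle $\psi_n$. By \eqref{shell}, $Q(\psi_1)\ge\Lambda_0:=\bar\psi^2/(2R_0^2)$ at all times.

{\it Step 1.} Suppose that $n\ge1$ and $Q(\psi_n,t)\ge\Lambda\ge\Lambda_0$ on $[t',t_1]$. We claim that for $n'>n$,
\begin{equation}\label{gain}
Q(\psi_{n'},t)\ge c\,(n'-n)\Lambda^{1/\gamma}\qquad\text{if }\ t'+C\,\frac{n'+\log(2+\Lambda)}\Lambda\le t\le t_1 .
\end{equation}
Fix $n\le i<n'$, and suppose that $r_i\le R$ on $[t'',t_1]$, where $t''\ge t'$. For a particle with $\psi\le\psi_i$, the quantity
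\[
J^\flat=C_1\big(\Lambda^{-1/\gamma}\rho J+R\Lambda^{-1/2}|B|J/r\big)
\]
is constant in time. If $C_1$ is large, then $\hat J\ge J^\flat$ implies $P\le\Lambda/2$, and so $\nu D_t\log\hat J\le-\Lambda/2$. Hence
\[
\hat J(t)\le J^\flat+\hat J(t'')\exp\Big(-\frac{\Lambda(t-t'')}{2\nu}\Big).
\]
Integrate over the initial positions of these particles, and use $m\le C\psi^2$. This gives
\[
r_i(t)^2\le C\Big(\Lambda^{-1/\gamma}\psi_i^2+R\Lambda^{-1/2}\psi_i+R^2\exp\Big(-\frac{\Lambda(t-t'')}{2\nu}\Big)\Big).
\]
Note that $\Lambda^{-1}\le C\Lambda^{-1/\gamma}$. So if $R^2\ge C_2\Lambda^{-1/\gamma}\psi_i^2$ with $C_2$ large, the bound $R$ can be replaced by $R/2$ after a time $C/\Lambda$. Start from $R=R_0$. After at most $C(i+\log(2+\Lambda))$ such steps we have $b(\psi_i)\ge\Lambda^{1/\gamma}/C_2$, up to time $t_1$. Summing \eqref{shell} over $i$ proves \eqref{gain}.

{\it Step 2.} Fix a large $n$. By \eqref{gain}, $Q(\psi_n)\ge cn$ after a time $Cn$. After a further time $C$,
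\[
Q(\psi_{2n})\ge cn^{1+1/\gamma}\ge(2n)^{1+1/(2\gamma)} .
\]
In the same way, for $l=2n,4n,\dots$, the bound $Q(\psi_l)\ge l^{1+1/(2\gamma)}$ implies the same bound with $2l$ in place of $l$ after a further time $Cl^{-1/(2\gamma)}$. These waiting times have a finite sum $T_0$. If $t_1-t_*\ge T_0$, then $Q(\cdot,t_1)$ is unbounded, which is impossible.
\end{proof}

The next lemma provides starting times at which $Y$ is bounded.

\begin{lemma}\label{mean}
For all $T>0$, $\int_0^TY\,dt\le C(1+T)$.
\end{lemma}

\begin{proof}
Choose $0<\eta\le1-\beta$ with $\sigma+\eta/(2-2\vartheta)\le1$. Put
\[
z=\psi/\sqrt r,\qquad H=(1+z)^\eta,\qquad\varphi=r^{1-\beta}H .
\]
Then $1\le H\le Cr^{-\eta/2}$, the function $\varphi$ is bounded, and $\varphi(R_0)$ is constant in time. Let
\[
\kappa=1-\beta-\frac{\eta z}{2(1+z)}\in\Big[\frac{1-\beta}2,1\Big],\qquad S=\frac{\eta\sqrt r\,|B|}{1+z}.
\]
A computation gives
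\[
\dot\varphi=\kappa\,u\,r^{-\beta}H,\qquad\dv\varphi=(1+\kappa+S)r^{-\beta}H,\qquad\frac12\dv\varphi-\frac\varphi r\ge\frac{S-1}2\,r^{-\beta}H .
\]
Considering $S\ge2$ and $S<2$ separately, we see that
\[
B^2(S-1)\ge B^2-C(1+z)^2/r\ge B^2-C(r^{-1}+b).
\]
By \eqref{bp} and the choice of $\eta$, $Hb\le\delta\A p+C_\delta r^{-1}$ for any $\delta>0$. Also $\int Hr^{-\beta}dr\le C$. Finally $HS\le\sqrt r|B|$, so $\|\dv\varphi\|_{L^2(r\,dr)}\le C(1+Y^{1/2})$.

Insert these bounds in \eqref{test}, use \eqref{hardy}, and take $\delta$ small. We obtain
\[
\frac d{dt}\int\rho u\varphi\,r\,dr\ge R_0\varphi(R_0)(f_1'-f_0)+cY-C(1+g^2).
\]
The integral on the left is bounded by \eqref{energy}. Integration in time finishes the proof.
\end{proof}

When $N>2$ we need one more estimate.

\begin{lemma}\label{impulse}
If $N>2$, then on every slow interval
\[
\int_{t_*}^{t_1}Z\,dt\le C,\qquad\text{where }Z(t)=\int b\,r^{1-\beta-\sigma}dr .
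\]
\end{lemma}

\begin{proof}
{\it Step 1.} An upper bound for the density. Put $\hat\rho=\rho J/\hat J$. On the core, $B^2dr/r=\rho\,(d\psi/dm)\,d\psi$. Moreover $Q(\bar\psi)\le C$ by \eqref{energy} and \eqref{crude}. So \eqref{order} and \eqref{ode} give
\[
\nu D_t\log\hat\rho\le C+C\int_\psi^{\bar\psi}\hat\rho(y)\,y^{1-N}dy-c\hat\rho^\gamma .
\]
We claim that, for $\Lambda$ large,
\[
\hat\rho<\rho^+:=\Lambda\big(\psi^{-(N-2)/(\gamma-1)}+(t-t_*)^{-1/\gamma}\big)\qquad\text{on the core.}
\]
Otherwise there is a first contact, with $\psi>0$ and $t>t_*$. At that point $D_t\log\hat\rho\ge D_t\log\rho^+\ge-(t-t_*)^{-1}$. Since $\rho^+$ decreases in $\psi$, we get
\[
c(\rho^+)^\gamma\le C+C\rho^+\psi^{2-N}+\frac C{t-t_*}\le C(\Lambda^{-\gamma}+\Lambda^{1-\gamma})(\rho^+)^\gamma,
\]
a contradiction. Thus $p\le C\rho\,\psi^{2-N}+C/(t-t_*)$. Averaging, and using \eqref{order} and \eqref{crude},
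\begin{equation}\label{Ap}
\A p\le Cb+C\min\{\psi^{-L},(t-t_*)^{-1}\}.
\end{equation}

{\it Step 2.} Let $W_n=\int_{t_*}^{t_1}Q(\psi_n,t)\,dt$, with $\psi_n=2^{-n}\bar\psi$. Integrate the second identity in \eqref{ode}. By \eqref{Ap}, \eqref{crude}, \eqref{shell} and $t_1-t_*<T_0$,
\[
W_n\le C\int_{t_*}^{t_1}b(\psi_n,t)\,dt+C(n+1)\le C(W_{n+1}-W_n)+C(n+1).
\]
Hence $W_n\le(1-c)W_{n+1}+C(n+1)$. The sequence $W_n$ is bounded, so iteration gives $W_n\le C(n+1)$. By \eqref{shell} again,
\begin{equation}\label{blog}
\int_{t_*}^{t_1}b(\psi,t)\,dt\le C\log(2\bar\psi/\psi)\qquad\text{on the core.}
\end{equation}

{\it Step 3.} Put $\alpha=2-\beta-\sigma>0$. Integrate by parts, and recall that $r\ge c$ outside the core:
\[
Z\le\frac2{\beta+\sigma}\int\psi\,\psi_r\,r^{-\beta-\sigma}dr\le C+C\int_0^{\bar\psi}b\,r^\alpha\,\frac{d\psi}\psi .
\]
Considering $r\ge\sqrt\psi$ and $r<\sqrt\psi$ separately gives $b\,r^\alpha\le C\psi+\psi^{\alpha/2}b$. The lemma now follows from \eqref{blog}.
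\end{proof}

\begin{proof}[Proof of Theorem \ref{point}(b)]
Let $\eps\in(0,1)$. By Lemma \ref{mean} and $g\in L^2(0,\infty)$, there is $t_*$ such that
\begin{equation}\label{start}
Y(t_*)\le C,\qquad g(t_*)\le\eps,\qquad\int_{t_*}^\infty g^2dt\le\eps^2 .
\end{equation}
No constant below depends on $\eps$ or $t_*$.

{\it Step 1.} Interpolation. Put $\G^2=\|u_r\|^2+\|u/r\|^2$, so that $u^2r^{-\beta}\le\G^2$. Since $\beta>2/(\gamma+1)$, there is $\theta\in(0,1)$ with $\theta\beta>(2-\beta)/\gamma$. H\"older's inequality gives $\int\rho\,r^{\theta\beta-1}dr\le CY^{1/\gamma}$. Also $w(s)^2\le s^{\theta\beta-2}\G^{2\theta}g^{2-2\theta}$. Hence
\begin{equation}\label{interp}
\K\le CY^{1/\gamma}\G^{2\theta}g^{2-2\theta},\qquad
\Big(\int\rho|u|\,dr\Big)^2\le CY^{\theta+1/\gamma}\Big(\int\rho u^2r\,dr\Big)^{1-\theta}.
\end{equation}
At time $t_*$ we have $\int\rho u^2r\,dr\le C\eps^2$. So for small $\eps$, \eqref{slow} is strict at $t_*$. Let $[t_*,t_1]$ be the maximal slow interval starting there. By Lemma \ref{cascade}, $t_1-t_*<T_0$, and by continuity equality holds in \eqref{slow} at $t_1$.

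{\it Step 2.} The pressure and the field. Define
\[
Y_1=\int\hat r^{-\beta}\Big(\frac{\hat J}J\Big)^{1-\gamma}p\,r\,dr,\qquad
Y_2=\int\hat r^{2-\beta}\,\frac J{\hat J}\,\frac{B^2}{r^2}\,r\,dr .
\]
Then $Y_1+Y_2\asymp\int Pr^{1-\beta}dr$. In Lagrangian variables the integrands are time independent multiples of $\hat r^{-\beta}\hat J^{1-\gamma}$ and $\hat r^{2-\beta}\hat J^{-1}$. By \eqref{ode}, $\nu$ times their logarithmic derivatives are
\[
-(\gamma-1)(P-Q)-\frac\beta2(\A p-Q)\qquad\text{and}\qquad-(P-Q)+\frac{2-\beta}2(\A p-Q).
\]
Together with \eqref{hardy}, this gives
\[
Y_1'+c\|p\|^2\le C\|Q\|^2,\qquad Y_2'+c\|B^2\|^2\le C\|Q\|^2+C\|p\|^2 .
\]
For a large constant $C_3$ we conclude that
\begin{equation}\label{Y12}
(C_3Y_1+Y_2)'+c\|P\|^2\le C\|Q_B\|^2+C .
\end{equation}

To estimate $Q_B$, integrate by parts and apply H\"older's inequality:
\[
\|Q_B\|^2=\frac2{2-\beta}\int Q_BB^2r^{1-\beta}dr\le C\|B^2\|^{2/3}\Big(\int Q_B^{3/2}\psi_r\,r^{1-\beta}dr\Big)^{2/3}.
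\]
A second integration by parts bounds the last integral by
\[
\frac32\int b^{1/2}Q_B^{1/2}B^2r^{1-\beta}dr\le\frac32\|b\|^{1/2}\|Q_B\|^{1/2}\|B^2\| .
\]
Thus $\|Q_B\|\le C\|B^2\|^{4/5}\|b\|^{1/5}$.

By \eqref{bp}, $b\le\delta\A p+C_\delta r^{-\sigma}$ for any $\delta>0$. If $N=2$, then $\sigma=0$ and $\|b\|^2\le C\delta^2\|p\|^2+C_\delta$. If $N>2$, then $b^2\le\delta^2(\A p)^2+C_\delta r^{-\sigma}b$, so $\|b\|^2\le C\delta^2\|p\|^2+C_\delta Z$. In both cases Young's inequality and a small $\delta$ let us absorb the norms of $B^2$ and $p$ into the left side of \eqref{Y12}. By \eqref{start} and Lemma \ref{impulse},
\begin{equation}\label{P2}
\sup_{[t_*,t_1]}\int Pr^{1-\beta}dr+\int_{t_*}^{t_1}\|P\|^2dt\le C .
\end{equation}

{\it Step 3.} The velocity. Taking $\varphi=ur^{-\beta}$ in \eqref{test} gives
\[
\frac12\frac d{dt}\int\rho u^2r^{1-\beta}dr+\nu\|u_r\|^2+\nu\Big(1-\frac{\beta^2}2\Big)\Big\|\frac ur\Big\|^2\le\frac\beta2\int\rho|u|^3r^{-\beta}dr+C\|P\|\,\G .
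\]
The viscous terms are at least $\nu\G^2/2$. By \eqref{slow}, the cubic term is at most $\nu\G^2/8$. Therefore \eqref{P2} yields
\[
\sup_{[t_*,t_1]}Y+\int_{t_*}^{t_1}\G^2dt\le C .
\]
Taking $\varphi=u$ instead, we get for $t\in[t_*,t_1]$
\[
\int\rho u^2r\,dr\le C\eps^2+C\int_{t_*}^{t_1}\|P\|\,g\,dt\le C\eps .
\]
Inserting these bounds and \eqref{start} in \eqref{interp}, we find at $t=t_1$
\[
\int\rho|u|\,dr+\int_{t_*}^{t_1}\K\,dt\le C\eps^{(1-\theta)/2}+C\eps^{2-2\theta}<\frac\nu4,
\]
if $\eps$ is small. This contradicts the equality in \eqref{slow} at $t_1$. Hence $T^*<\infty$.
\end{proof}

\end{document}
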